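\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\newcommand{\ko}{\mathcal K_o^n}
\newcommand{\ke}{\mathcal K_e^n}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\Cq}{\widetilde C_q}
\newcommand{\Cpq}{\widetilde C_{p,q}}
\newcommand{\Vq}{\overline V_q}
\newcommand{\PK}{\mathsf P_K}

\newtheorem*{problem}{Problem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{The even $L_p$ dual Minkowski problem for negative $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $L_p$ dual Minkowski problem of Lutwak, Yang, and Zhang asks which measures are $(p,q)$-th dual curvature measures of convex bodies. We show that, for $p<0$ and $q\neq p$, the problem has an origin-symmetric solution for every even measure not concentrated on a great subsphere if and only if $q<p+1$. The exact range of exponents is also found for measures that vanish on all subspaces below a given dimension.
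\end{abstract}

\maketitle

\section{Introduction}

For even measures, the classical Minkowski problem has the simplest possible answer. An even measure on the unit sphere is the surface area measure of an origin-symmetric convex body as soon as it is not concentrated on a great subsphere. For some of the newer Minkowski problems this condition still suffices, while others have further obstructions. The first thing to decide about such a problem is which of the two is the case.

Two extensions of the classical problem have been especially influential. One is the $L_p$ Minkowski problem of Lutwak \cite{Lut}, see also Chou \& Wang \cite{CW}. The other is the dual Minkowski problem of Huang, Lutwak, Yang \& Zhang (Huang-LYZ) \cite{HLYZ}. They were brought together by LYZ \cite{LYZ}, who attached to each convex body $K$ with the origin in its interior a two-parameter family $\Cpq(K,\cdot)$ of $L_p$ dual curvature measures. Prescribing $\Cpq$ is the $L_p$ Minkowski problem when $q=n$ and the dual Minkowski problem when $p=0$. When $q=0$, it is the $L_p$ Aleksandrov problem of Huang-LYZ \cite{HLYZ2} for the polar body.

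In this paper we determine, for every $p<0$, the exponents $q\ne p$ for which Minkowski's condition is the only obstruction in the even case.

\begin{problem}[The even $L_p$ dual Minkowski problem]
Let $p,q\in\mathbb R$ and let $\mu$ be an even finite Borel measure on $\sn$. When is there an origin-symmetric convex body $K$ with $\mu=\Cpq(K,\cdot)$?
\end{problem}

We call $\mu$ \emph{solvable} if such a body exists. If $\mu$ has a density $f$, the problem asks for a positive even weak solution of
\[
h^{1-p}\,(|\nabla h|^2+h^2)^{\frac{q-n}{2}}\det(\nabla^2h+hI)=nf\qquad\text{on }\sn .
\]
The case $q=p$, in which $\Cpq$ is invariant under dilations, is excluded throughout, and $n\geq 2$.

For a linear subspace $L$ we write $\mu(L)$ for $\mu(L\cap\sn)$. For $1\le k\le n$, let $\mathcal M_k$ be the class of even finite Borel measures on $\sn$ that are not concentrated on any great subsphere and vanish on all subspaces of dimension less than $k$. Thus $\mathcal M_1$ is defined by Minkowski's condition alone, while $\mathcal M_n$ consists of the non-zero even measures that vanish on all great subspheres.

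When $p>0$, every measure in $\mathcal M_1$ is solvable, see Huang \& Zhao \cite{HZ} and Huang-LYZ \cite{HLYZ2}. Results without symmetry were obtained by B\"or\"oczky \& Fodor \cite{BF} and Chen \& Li \cite{CL}. When $p=0$, every measure in $\mathcal M_1$ is solvable for $q<0$ \cite{Zneg} and for $0<q\le 1$ \cite{HLYZ}. For $p=0$ and $1<q\le n$, the masses of subspaces are restricted \cite{BHP,BLYZ}.

Much less is known when $p<0$. For $q>0$ and a subcritical range of $p$, Chen, Chen \& Li \cite{CCL} treated even densities that lie between two positive constants. For measures without a density, the results closest to ours are the following two.

\begin{theorem}[\cite{HLYZ2} for $q=0$, \cite{HZ} for $q<0$]\label{thm known 1}
If $p<0$, $q\le0$ and $q\ne p$, then every measure in $\mathcal M_n$ is solvable.
\end{theorem}

\begin{theorem}[Mui \cite{Mui1,Mui2}]\label{thm known 2}
If $-1<p<0$, $q<p+1$ and $q\neq p$, then every measure in $\mathcal M_1$ is solvable.
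\end{theorem}

For $q=0$ and discrete measures, Theorem \ref{thm known 2} is due to Zhao \cite{Zhao}. For $q=0$ and $p\le-1$, Mui \cite{Mui1} proved existence under an upper bound on the mass of every great subsphere. All of these are sufficient conditions, and they do not tell whether the restrictions belong to the problem or only to the variational method. Our main theorem gives the exact ranges.

\begin{theorem}\label{main theorem}
Suppose $p<0$ and $q\neq p$.
\begin{enumerate}[\rm(i)]
\item Every measure in $\mathcal M_1$ is solvable if and only if $q<p+1$.
\item More generally, for $1\le k\le n-1$, every measure in $\mathcal M_k$ is solvable if and only if $q<\min\{p+k,1\}$.
\item Every measure in $\mathcal M_n$ is solvable if and only if $q<1$.
\end{enumerate}
\end{theorem}

The existence statements come from a criterion for a single measure. It requires every subspace that carries a large part of the mass to have enough mass nearby. For $q<1$, define $\gamma\in(0,1)$ by
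\begin{equation}\label{eq gamma}
\gamma=\left(\frac{\Gamma(\frac n2)\,\Gamma(\frac{1-q}2)}{\sqrt\pi\,\Gamma(\frac{n-q}2)}\right)^{p/q},
\end{equation}
where the limit is taken if $q=0$.

\begin{theorem}\label{thm existence}
Suppose $p<0$, $q<1$, $q\ne p$ and $\mu\in\mathcal M_1$. Assume that every proper subspace $L$ with $\mu(L)>\gamma\mu(\sn)$ satisfies
\begin{equation}\label{eq condition}
\limsup_{T\to\infty}\;T^{\dim L-q}\int_{\sn\setminus L}\bigl(1+T\operatorname{dist}(v,L)\bigr)^p\,d\mu(v)=\infty .
\end{equation}
Then $\mu$ is solvable. Condition \eqref{eq condition} holds automatically when $\dim L>q-p$.
\end{theorem}

Condition \eqref{eq condition} is exact on the following family of measures, all of which have full support.

\begin{theorem}\label{thm family}
Suppose $p<0$, $q<1$, $q\neq p$ and $b\ge0$. Let $L$ be a subspace of dimension $k$, where $1\le k\le n-1$, and let $\sigma_L$ be the restriction of $\mathcal H^{k-1}$ to $L\cap\sn$. For $\varepsilon>0$, put
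\[
d\mu_\varepsilon(v)=d\sigma_L(v)+\varepsilon\operatorname{dist}(v,L)^b\,dv .
\]
If $\mu_1$ and $L$ satisfy \eqref{eq condition}, then $\mu_\varepsilon$ is solvable for every $\varepsilon>0$. Otherwise there is $\varepsilon_0>0$ such that no $\mu_\varepsilon$ with $\varepsilon<\varepsilon_0$ is solvable.
\end{theorem}

When $q\geq1$, no upper bound on the masses of subspaces is sufficient.

\begin{theorem}\label{thm large q}
Suppose $p<0$ and $q\geq1$. Then there is an even, integrable, almost everywhere positive function $f$ on $\sn$ such that $f\,dv$ is not solvable.
\end{theorem}

The proof of Theorem \ref{thm existence} uses two known devices. The first, due to Zhao \cite{Zhao} and extended by Mui \cite{Mui1,Mui2}, is to perturb a degenerate limit and compare the orders of the gain and the loss. The second is the comparison with a ball in \cite{Mui1}. The case $q>1$ of Theorem \ref{thm large q} rests on an identity of Kazdan--Warner type. For $q=n$, obstructions of this kind go back to Chou \& Wang \cite{CW}, see also Du \cite{Du}.

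The main new step is non-existence for $q\le1$, where all critical points of the functional have to be excluded, not only maximizers. We do this by comparing where the two sides of the equation put their mass on the boundary of a supposed solution. Note that the non-existence results for $q\le 1$ concern origin-symmetric bodies, and that we do not characterize the individual solvable measures when $q\ge p+1$.

\section{Preliminaries}

We first fix notation for convex bodies and then recall the $L_p$ dual curvature measures. From now on $p<0$.

\subsection{Convex bodies} Our general reference is Schneider \cite{Sch}.

Let $B$ be the unit ball of $\rn$ and $\omega_n$ its volume. Integration against spherical Lebesgue measure is written $du$ or $dv$. We denote by $\ko$ the set of convex bodies with the origin in their interior, and by $\ke$ the set of origin-symmetric ones. The support function and the radial function of $K\in\ko$ are
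\[
h_K(y)=\max\{x\cdot y:x\in K\},\qquad \rho_K(u)=\max\{\lambda:\lambda u\in K\}.
\]
The polar body $K^*$ satisfies $h_{K^*}=1/\rho_K$. The face of $K$ with outer normal $y\neq o$ is
\[
F(K,y)=\{x\in K:x\cdot y=h_K(y)\}.
\]
For $u\in\sn$ let $x_K(u)=\rho_K(u)u$. For almost every $u$, the body $K$ has exactly one outer unit normal at $x_K(u)$, which is denoted by $\alpha_K(u)$. The Wulff shape of a positive continuous function $h$ on $\sn$ is $[h]=\{x:x\cdot v\le h(v)\text{ for all }v\in\sn\}$.

We say that $K\in\ke$ is \emph{normalized} if $\min_{\sn}h_K=1$. If this minimum is attained at $v_0$, then $B\subset K\subset\{x:|x\cdot v_0|\le1\}$, that is,
\begin{equation}\label{eq slab}
1\le\rho_K(u)\le|u\cdot v_0|^{-1},\qquad u\in\sn .
\end{equation}

Once a subspace $L$ is fixed, we write $x=x_L+x_\perp$ with $x_L\in L$ and $x_\perp\in L^\perp$. If $\dim L=k$, then
\begin{equation}\label{eq tube}
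\mathcal H^{n-1}\{u\in\sn:|u_L|\le t\}\le C(n)\,t^k,\qquad t>0 .
\end{equation}
The letters $c$ and $C$ stand for positive constants that may change from line to line.

\subsection{$L_p$ dual curvature measures}

For $K\in\ko$, the dual curvature measure \cite{HLYZ} and the $L_p$ dual curvature measure \cite{LYZ} are given by
\[
\Cq(K,\eta)=\frac1n\int_{\{u:\,\alpha_K(u)\in\eta\}}\rho_K(u)^q\,du,\qquad d\Cpq(K,\cdot)=h_K^{-p}\,d\Cq(K,\cdot).
\]
The second is homogeneous of degree $q-p$ in $K$. Let $\PK$ be the probability measure on $\sn$ whose density is proportional to $\rho_K^q$. Then a non-zero measure $\mu$ is a positive multiple of $\Cpq(K,\cdot)$ if and only if
\begin{equation}\label{eq equation}
\PK\{u:\alpha_K(u)\in\eta\}=\frac{\int_\eta h_K^p\,d\mu}{\int_{\sn}h_K^p\,d\mu}\qquad\text{for all Borel sets }\eta\subset\sn .
\end{equation}
Neither side changes when $K$ is dilated. Since $q\ne p$, the measure $\mu$ is solvable if and only if \eqref{eq equation} holds for some normalized $K\in\ke$.

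The normalized dual volume is
\[
\Vq(K)=\Bigl(\frac1{n\omega_n}\int_{\sn}\rho_K^q\,du\Bigr)^{1/q}\quad(q\neq0),\qquad
\overline V_0(K)=\exp\Bigl(\frac1{n\omega_n}\int_{\sn}\log\rho_K\,du\Bigr).
\]
It is increasing in $K$. For $q<1$ it is finite on slabs, and the constant in \eqref{eq gamma} satisfies
\begin{equation}\label{eq gamma slab}
\gamma^{1/p}=\Vq\bigl(\{x:|x\cdot v_0|\le1\}\bigr),\qquad v_0\in\sn .
\end{equation}
We need the variational formula of Huang-LYZ \cite[Section 4]{HLYZ}: for $K\in\ko$, $q\in\mathbb R$ and $g\in C(\sn)$,
\begin{equation}\label{eq variation}
\frac{d}{dt}\Big|_{t=0}\log\Vq\bigl([h_K\exp(tg)]\bigr)=\int_{\sn}g(\alpha_K(u))\,d\PK(u).
\end{equation}

Section \ref{sec optimization} reduces existence to a maximization problem, which is solved in Section \ref{sec solving}. Section \ref{sec estimates} contains three estimates for arbitrary origin-symmetric bodies. They are used in Section \ref{sec nonexistence} to prove the non-existence results, and that section ends with the proof of Theorem \ref{main theorem}.

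\section{Optimization problem}\label{sec optimization}

For $\mu\in\mathcal M_1$ and $K\in\ke$, let
\[
\Phi(K)=\log\Vq(K)-\frac1p\log\int_{\sn}h_K^p\,d\mu .
\]
This functional is invariant under dilations. The next lemma is standard, compare \cite{HZ}.

\begin{lemma}\label{lemma optimization}
Suppose $q\neq p$. If $\Phi$ attains its supremum over $\ke$, then $\mu$ is solvable.
\end{lemma}

\begin{proof}
Let $K$ be a maximizer and let $g\in C(\sn)$ be even. The body $K_t=[h_K\exp(tg)]$ belongs to $\ke$, and $h_{K_t}\le h_K\exp(tg)$. Since $p<0$,
\[
\Phi(K)\ge\Phi(K_t)\ge\log\Vq(K_t)-\frac1p\log\int_{\sn}h_K^p\exp(ptg)\,d\mu ,
\]
with equality at $t=0$. So the derivative of the last expression vanishes at $t=0$. By \eqref{eq variation}, the two measures in \eqref{eq equation} give $g$ the same integral. Both measures are even, hence they coincide.
\end{proof}

\section{Solving the optimization problem}\label{sec solving}

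In this section $q<1$. By a \emph{cylinder over} a non-zero subspace $L$ we mean a set $Z=Z_L+L^\perp$, where $Z_L$ is an origin-symmetric convex body in $L$, such that $B\subset Z\subset\{x:|x\cdot v_0|\le1\}$ for some $v_0\in\sn$. We allow $L=\rn$. The support function of $Z$ is infinite off $L$, and accordingly we put
\[
\Phi(Z)=\log\Vq(Z)-\frac1p\log\int_{L\cap\sn}h_Z^p\,d\mu\in[-\infty,\infty).
\]

\begin{lemma}\label{lemma limit}
There is a cylinder $Z$ with $\Phi(Z)\ge\sup_{\ke}\Phi$.
\end{lemma}

\begin{proof}
Let $K_j$ be a maximizing sequence of normalized bodies, and choose $v_j\in\sn$ with $h_{K_j}(v_j)=1$. Then $v_j\in K_j^*\subset B$. After passing to a subsequence, $v_j\to v_0$ and $K_j^*$ converges to an origin-symmetric compact convex set $Q$ with $v_0\in Q\subset B$. The set $Z=\{x:h_Q(x)\le1\}$ is a cylinder over the linear span $L$ of $Q$, and $\rho_{K_j}\to1/h_Q=\rho_Z$ at every point outside $L^\perp$.

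By \eqref{eq slab} and $q<1$, the functions $\rho_{K_j}^q$ and $\log\rho_{K_j}$ are dominated by rotations of one integrable function. They are therefore uniformly integrable, and $\Vq(K_j)\to\Vq(Z)$.

Each interior point of $Z$ lies in $K_j$ for large $j$. Hence $\liminf_j h_{K_j}\ge h_Z$ everywhere on $\sn$. Since $0\le h_{K_j}^p\le1$, Fatou's lemma gives
\[
\limsup_{j\to\infty}\int_{\sn}h_{K_j}^p\,d\mu\le\int_{L\cap\sn}h_Z^p\,d\mu .
\]
As $-1/p>0$, the lemma follows.
\end{proof}

The next lemma shows that, under \eqref{eq condition}, a cylinder is improved by cutting it off far from the origin.

\begin{lemma}\label{lemma truncation}
Let $Z$ be a cylinder over a proper subspace $L$ that satisfies $\mu(L)>0$ and \eqref{eq condition}. Then $\Phi(K)>\Phi(Z)$ for some $K\in\ke$.
\end{lemma}

\begin{proof}
Let $k=\dim L$ and let $R\geq1$ be such that $Z_L\subset RB$. For $T\ge1$ consider
\[
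K^T=\{x\in Z:|x_\perp|\le T\}\in\ke .
\]
The constants in this proof do not depend on $T$.

We have $h_{K^T}(v)=h_Z(v_L)+T|v_\perp|\le R(1+T|v_\perp|)$. Therefore
\begin{equation}\label{eq gain}
\int_{\sn}h_{K^T}^p\,d\mu\ge\int_{L\cap\sn}h_Z^p\,d\mu+R^pI(T),
\end{equation}
where $I(T)$ is the integral in \eqref{eq condition}. Note that $I(T)\le\mu(\sn)$.

Next, $\min\{\rho_Z,T\}\le\rho_{K^T}\le\rho_Z$. Since $\rho_Z(u)\le R/|u_L|$, the set $\{\rho_Z>s\}$ has measure at most $Cs^{-k}$ by \eqref{eq tube}. Let $\varphi(s)=s^q/q$ if $q\neq0$, and $\varphi(s)=\log s$ if $q=0$. Then $\varphi'(s)=s^{q-1}$, and since $q<k$,
\[
0\le\int_{\sn}\bigl(\varphi(\rho_Z)-\varphi(\rho_{K^T})\bigr)\,du\le C\int_T^\infty s^{q-1-k}\,ds\le CT^{q-k}.
\]
Thus $\log\Vq(K^T)\ge\log\Vq(Z)-CT^{q-k}$ for large $T$. Together with \eqref{eq gain}, this gives
\[
\Phi(K^T)-\Phi(Z)\ge cI(T)-CT^{q-k}
\]
for large $T$. By \eqref{eq condition}, the right side is positive for arbitrarily large values of $T$.
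\end{proof}

\begin{proof}[Proof of Theorem \ref{thm existence}]
Let $Z$ be given by Lemma \ref{lemma limit}, and let it be a cylinder over $L$. If $L=\rn$, then $Z\in\ke$ is a maximizer. Suppose $L$ is proper. If $\mu(L)>\gamma\mu(\sn)$, then Lemma \ref{lemma truncation} contradicts the choice of $Z$. So $\mu(L)\le\gamma\mu(\sn)$. By \eqref{eq gamma slab} and $h_Z\ge1$,
\[
\sup_{\ke}\Phi\le\Phi(Z)\le-\frac1p\log\frac{\mu(L)}{\gamma}\le-\frac1p\log\mu(\sn)=\Phi(B),
\]
so $B$ is a maximizer. In both cases Lemma \ref{lemma optimization} applies.

Finally, the integral in \eqref{eq condition} is at least $(1+T)^p\mu(\sn\setminus L)$, and $\mu(\sn\setminus L)>0$. Hence \eqref{eq condition} holds when $\dim L>q-p$.
\end{proof}

\section{Estimates for origin-symmetric bodies}\label{sec estimates}

The first two lemmas describe opposite tendencies of the two sides of \eqref{eq equation}. For $q\le1$, the left side gives little weight to the far ends of a long body.

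\begin{lemma}\label{lemma near}
Suppose $q\le1$ and $c_0>0$. There is $M=M(n,q,c_0)$ with the following property. If $K\in\ke$ is normalized, $e\in\sn$, and
\[
\PK\{u:|x_K(u)\cdot e|\ge h_K(e)/3\}\ge c_0,
\]
then $h_K(e)\le M$.
\end{lemma}

\begin{proof}
Write $H=h_K(e)$, let $A$ be the set of directions in the statement, and let $v_0$ be as in \eqref{eq slab}. We show that $\PK(A)\to0$ as $H\to\infty$, uniformly in $K$ and $e$.

Let $q<1$. On $A$ we have $\rho_K\ge H/3$, and hence $|u\cdot v_0|\le3/H$. By \eqref{eq slab},
\[
\PK(A)\le\frac{\int_{\{|u\cdot v_0|\le3/H\}}\max\{1,|u\cdot v_0|^{-q}\}\,du}{\int_{\sn}\min\{1,|u\cdot v_0|^{-q}\}\,du},
\]
which tends to $0$.

Let $q=1$ and $H\ge300$. For $u\in A$, the outer half of the segment $[o,x_K(u)]$ lies in $\{x:|x\cdot e|\ge H/6\}$. So polar coordinates give
\[
\int_A\rho_K\,du\le2\int_{\{x\in K:\,|x\cdot e|\ge H/6\}}|x|^{1-n}\,dx,\qquad\int_{\sn}\rho_K\,du=\int_K|x|^{1-n}\,dx .
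\]
Write $x\in K$ as $x=x'+sv_0$ with $x'\in v_0^\perp$. Then $|s|\le1$, and $x'\in2K$ because $B\subset K$. If $|x\cdot e|\ge H/6$, then $x'$ belongs to
\[
A'=\{x'\in2K\cap v_0^\perp:|x'\cdot e|\ge H/12\}.
\]
Since $|x|\ge|x'|$, we obtain
\[
\int_A\rho_K\,du\le4W,\qquad\text{where }W=\int_{A'}|x'|^{1-n}\,d\mathcal H^{n-1}(x').
\]
The last integral is unchanged when $A'$ is dilated. Let $N=\lfloor\log_{25}(H/12)\rfloor$ and $A_j=25^{-j}A'$ for $1\le j\le N$. These sets are disjoint, because $H/12\le|x'\cdot e|\le2H$ on $A'$. Each $A_j$ lies in $\frac12K$, so $A_j+[-\frac12,\frac12]v_0\subset K$. On the latter set $|x'|\ge1$, and hence $|x|\le2|x'|$. It follows that $\int_K|x|^{1-n}dx\ge2^{1-n}NW$. Thus $\PK(A)\le2^{n+1}/N$.
\end{proof}

In contrast, a regular part of $\mu$ always gives the far ends a fixed share of its weight on the right side of \eqref{eq equation}. We state this in $\mathbb R^d$, since it will also be applied to projections.

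\begin{lemma}\label{lemma far}
Let $K$ be an origin-symmetric convex body in $\mathbb R^d$, $d\ge1$, and let $e\in S^{d-1}$ satisfy $h_K(e)=R=\max_{S^{d-1}}h_K$. Put
\[
G=\{v\in S^{d-1}:|x\cdot e|\ge R/3\text{ for all }x\in F(K,v)\}.
\]
If $v\in S^{d-1}$ and
\begin{equation}\label{eq range}
3h_K(v)/R\le s\le4h_K(v)/R,
\end{equation}
then $\frac13\le|v\pm se|\le5$. Moreover, let $f:\mathbb R^d\setminus\{o\}\to[0,\infty]$ be a Borel function homogeneous of degree $0$, let $E\subset S^{d-1}$ be a Borel set, and let $\kappa>0$. Suppose that
\begin{equation}\label{eq doubling}
\max\{f(v+se),f(v-se)\}\ge\kappa f(v)
\end{equation}
whenever $v\in E$ and $s$ satisfies \eqref{eq range}. Then
\[
\int_Gh_K^pf\,d\mathcal H^{d-1}\ge c(d,p)\,\kappa\int_Eh_K^pf\,d\mathcal H^{d-1}.
\]
\end{lemma}

\begin{proof}
Write $h=h_K$. The set $G$ is Borel, since $\min\{|x\cdot e|:x\in F(K,v)\}$ is lower semicontinuous in $v$. Let $y\neq o$, let $s=\lambda h(y)/R$ with $3\le\lambda\le4$, and let $z=y\pm se$. As $h$ is a norm and $h(se)=\lambda h(y)$,
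\begin{equation}\label{eq shift}
2h(y)\le(\lambda-1)h(y)\le h(z)\le5h(y).
\end{equation}
In particular $s\le2h(z)/R\le2|z|$, and also $s\le4|y|$. Hence $|y|/3\le|z|\le5|y|$. For $x\in F(K,z)$,
\[
s|x\cdot e|\ge x\cdot z-x\cdot y\ge h(z)-h(y)\ge(\lambda-2)h(y).
\]
So $|x\cdot e|\ge R(\lambda-2)/\lambda\ge R/3$, which means that $z/|z|\in G$.

Let $\psi(z)=h(z)^pf(z)$ if $z/|z|\in G$ and $\frac13\le|z|\le10$, and let $\psi(z)=0$ otherwise. Suppose $1\le|y|\le2$ and $y/|y|\in E$. By \eqref{eq doubling} and \eqref{eq shift},
\[
5^p\kappa\,h(y)^pf(y)\le\psi(y+se)+\psi(y-se)
\]
for every $s$ as above. We average over these $s$, which fill an interval of length $h(y)/R\ge h(z)/(5R)$, and get
\[
5^p\kappa\,h(y)^pf(y)\le\sum_{\pm}\int_0^\infty\psi(y\pm se)\,\frac{5R}{h(y\pm se)}\,\mathbf 1_{\{s\le2h(y\pm se)/R\}}\,ds .
\]
Now integrate in $y$. On the right, substitute $z=y\pm se$ for fixed $s$, and then integrate in $s$. This gives
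\[
5^p\kappa\int_{\{1\le|y|\le2,\ y/|y|\in E\}}h^pf\,dy\le20\int_{\mathbb R^d}\psi\,dz .
\]
Since $h^pf$ is homogeneous of degree $p$, polar coordinates finish the proof.
\end{proof}

The third lemma bounds from below the weight of the part of $\partial K$ that is close to $L^\perp$.

\begin{lemma}\label{lemma zone}
Let $K\in\ke$ be normalized, let $L$ be a subspace of dimension $k$ with $1\le k\le n-1$, and let $D\geq1$ be the minimum of $\rho_K$ on $L^\perp\cap\sn$. Then
\begin{equation}\label{eq zone}
\int_{\{u:\,|x_K(u)_L|\le1/2\}}\rho_K^q\,du\ge c(n,q)\,D^{q-k}.
\end{equation}
Moreover, there is a unit vector $y\in L^\perp$ such that
\begin{equation}\label{eq second slab}
|x\cdot y|\le D(1+|x_L|)\qquad\text{for all }x\in K .
\end{equation}
\end{lemma}

\begin{proof}
Choose a unit vector $y\in L^\perp$ with $Dy\in\partial K$. Let $\xi$ be an outer normal of $K$ at $Dy$, scaled so that $\xi\cdot y=1$. Then $|\xi\cdot x|\le D$ on $K$. Since $K$ contains $DB\cap L^\perp$, we have $|\xi_\perp|\le1$, which forces $\xi_\perp=y$. Since $K$ contains $B$, we have $|\xi_L|\le D$. This proves \eqref{eq second slab}.

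The set of $u\in\sn$ with $|u_L|\le1/(8D)$ and $u\cdot y\ge1/2$ has measure at least $c(n)D^{-k}$. For such $u$ we have $\xi\cdot u\ge3/8$, so $\rho_K(u)\le3D$ and $|x_K(u)_L|\le1/2$. On the other hand,
\[
1/\rho_K(u)=h_{K^*}(u)\le|u_L|+|u_\perp|/D\le2/D .
\]
Thus $D/2\le\rho_K\le3D$ on this set, and \eqref{eq zone} follows.
\end{proof}

\section{Measures without solutions}\label{sec nonexistence}

\begin{proof}[Proof of Theorem \ref{thm family}]
Let
\[
J(T)=\int_{\sn}(1+T|v_\perp|)^p\,|v_\perp|^b\,dv .
\]
Condition \eqref{eq condition} for $\mu_1$ and $L$ says that $T^{k-q}J(T)$ is unbounded on $[1,\infty)$.

Assume this first. A proper subspace $L'$ with $\mu_\varepsilon(L')>0$ contains $L$. So $\dim L'\ge k$ and $\operatorname{dist}(v,L')\le|v_\perp|$, and \eqref{eq condition} holds for $\mu_\varepsilon$ and $L'$. By Theorem \ref{thm existence}, $\mu_\varepsilon$ is solvable.

Now assume that
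\begin{equation}\label{eq J}
J(T)\le CT^{q-k},\qquad T\ge1,
\end{equation}
and that a normalized $K\in\ke$ satisfies \eqref{eq equation} with $\mu=\mu_\varepsilon$. We shall bound $\varepsilon$ from below. All constants depend only on $n,k,p,q,b$. By \eqref{eq equation},
\begin{equation}\label{eq w}
w:=\PK\{u:\alpha_K(u)\notin L\}=\frac{\varepsilon\int_{\sn}h_K^p\,|v_\perp|^b\,dv}{\int_{\sn}h_K^p\,d\mu_\varepsilon}\le\varepsilon\,\frac{\int_{\sn}h_K^p\,|v_\perp|^b\,dv}{\int_{\sn}h_K^p\,d\sigma_L}.
\end{equation}

We claim that
\begin{equation}\label{eq bounded on L}
h_K\le C\qquad\text{on }L\cap\sn .
\end{equation}
Suppose $w\ge1/2$. Apply Lemma \ref{lemma far} to $K$, with $E=\sn$ and $f(y)=(|y_\perp|/|y|)^b$. Condition \eqref{eq doubling} holds with $\kappa=5^{-b}$, because $|(v\pm se)_\perp|\ge|v_\perp|$ for one choice of the sign. Since $x_K(u)\in F(K,\alpha_K(u))$, the lemma and \eqref{eq equation} give
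\[
\PK\{|x_K\cdot e|\ge h_K(e)/3\}\ge\PK\{\alpha_K\in G\}\ge cw\ge c/2 .
\]
By Lemma \ref{lemma near}, $\max_{\sn}h_K=h_K(e)\le C$.

Suppose instead $w<1/2$. Apply Lemma \ref{lemma far} in $L$ to the orthogonal projection $K|L$, with $E=L\cap\sn$ and $f=1$. The support function of $K|L$ is the restriction of $h_K$ to $L$, so now $e\in L$ maximizes $h_K$ on $L\cap\sn$. If $v\in L\cap\sn$ and $x\in F(K,v)$, then $x_L\in F(K|L,v)$ and $x\cdot e=x_L\cdot e$. Therefore
\[
\PK\{|x_K\cdot e|\ge h_K(e)/3\}\ge\PK\{\alpha_K\in G\}\ge c(1-w)\ge c/2,
\]
and Lemma \ref{lemma near} again gives $h_K(e)\le C$. This proves \eqref{eq bounded on L}.

Let $D$ be as in Lemma \ref{lemma zone}. Then $h_K(v)\ge\max\{1,D|v_\perp|\}\ge(1+D|v_\perp|)/2$. By \eqref{eq w}, \eqref{eq bounded on L} and \eqref{eq J},
\[
w\le C\varepsilon J(D)\le C\varepsilon D^{q-k}.
\]
If $\alpha_K(u)\in L$, then $|x_K(u)_L|\ge h_K(\alpha_K(u))\ge1$. So $\alpha_K\notin L$ on the domain of integration in \eqref{eq zone}. Also $\int_{\sn}\rho_K^q\,du\le C$, by \eqref{eq slab} and $q<1$. Hence
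\[
w\ge cD^{q-k}.
\]
The last two estimates give $\varepsilon\ge c/C$.
\end{proof}

For $q=1$ we replace $\sigma_L$ by a density whose mass accumulates at a pair of antipodal points at a logarithmic rate. In the next two lemmas $L$ is the line spanned by a unit vector $e_1$, and $x_1=x\cdot e_1$.

\begin{lemma}\label{lemma q=1}
Let $q=1$ and $\ell(t)=2+\log(1/t)$. If $\delta\in(0,1)$ is small enough, depending on $n$ and $p$, then the finite measure
\[
d\mu(v)=\delta\,|v_1|\,|v_\perp|^{1-n}\,\ell(|v_\perp|)^{-1-\delta}\,dv
\]
is not solvable.
\end{lemma}

\begin{proof}
Write $v=\pm(\sqrt{1-t^2}\,e_1+t\theta)$ with $0<t<1$ and $\theta\in L^\perp\cap\sn$. For each sign,
\begin{equation}\label{eq polar}
d\mu=\delta\,\ell(t)^{-1-\delta}\,\frac{dt}{t}\,d\theta,\qquad\text{and}\qquad\int_0^\tau\delta\,\ell(t)^{-1-\delta}\,\frac{dt}t=\ell(\tau)^{-\delta}.
\end{equation}
So $\mu$ is finite. Suppose a normalized $K\in\ke$ satisfies \eqref{eq equation}. All constants below depend only on $n$ and $p$.

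\emph{Step 1: $H=h_K(e_1)$ is bounded.} Let $e$ and $R$ be as in Lemma \ref{lemma far}, and let
\[
E=\{v\in\sn:|v_\perp|\ge H/(8R)\}.
\]
If $v\notin E$, then $|v_1|\ge7/8$, and every $x\in F(K,v)$ satisfies
\[
|x_1|\ge h_K(v)-x\cdot v_\perp\ge H|v_1|-2R|v_\perp|\ge H/3 .
\]
Thus, if $\PK\{\alpha_K\notin E\}\ge1/2$, then Lemma \ref{lemma near} applied to $e_1$ gives $H\le C$.

Otherwise $\PK\{\alpha_K\in E\}\ge1/2$. We check \eqref{eq doubling} for the density of $\mu$, extended homogeneously of degree $0$. Let $v\in E$ and $t=|v_\perp|$. Then $h_K(v)\le H+Rt\le9Rt$, so $s\le36t$ in \eqref{eq range}. For $z=v\pm se$ it follows that $|z_\perp|/|z|\le111t$. The function $g(t)=t^{1-n}\ell(t)^{-1-\delta}$ is decreasing on $(0,1]$, while $t^{n-1}g(t)$ is increasing. Hence $g(|z_\perp|/|z|)\ge111^{1-n}g(t)$ for both signs, where $g(0)=\infty$. For one of the signs, $|z_1|/|z|\ge|v_1|/5$. So \eqref{eq doubling} holds with $\kappa=111^{1-n}/5$. By Lemma \ref{lemma far} and \eqref{eq equation}, $\PK\{|x_K\cdot e|\ge R/3\}\ge c$. Lemma \ref{lemma near} now gives $H\le R\le C$.

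\emph{Step 2: a lower bound.} Let $D$ and $y$ be as in Lemma \ref{lemma zone}, and put
\[
\eta=\{v\in\sn:h_K(v_\perp)>1/4\},\qquad w=\PK\{\alpha_K\in\eta\}.
\]
If $v\notin\eta$ and $x\in F(K,v)$, then $|x_1|\ge h_K(v)-h_K(v_\perp)\ge3/4$. So $\alpha_K\in\eta$ on the domain of integration in \eqref{eq zone}, and $\int_{\{\alpha_K\in\eta\}}\rho_K\,du\ge c$. By Step 1 and \eqref{eq second slab}, we have $|x_1|+|x\cdot y|/D\le C$ on $K$. Passing to polar coordinates in the plane spanned by $e_1$ and $y$, we find
\[
\int_{\sn}\rho_K\,du\le C\int_{\sn}\frac{du}{|u_1|+|u\cdot y|/D}\le C\int_0^{\pi/2}\frac{d\phi}{\sin\phi+D^{-1}\cos\phi}\le C(2+\log D).
\]
Therefore
\begin{equation}\label{eq lower}
w\ge\frac{c}{2+\log D}.
\end{equation}

\emph{Step 3: an upper bound.} Fix $\theta$ and let $\tau=1/(4h_K(\theta))$. Then $\tau\le1/D$, and the point $v$ with coordinates $(t,\theta)$ lies in $\eta$ exactly when $t>\tau$. For $t\le\tau$ we have $h_K(v)\le H+1\le C$. By \eqref{eq polar},
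\[
\int_0^\tau h_K(v)^p\,\delta\,\ell(t)^{-1-\delta}\,\frac{dt}t\ge c\,\ell(\tau)^{-\delta}.
\]
For $t>\tau$ we have $t/(4\tau)=h_K(v_\perp)\le h_K(v)+H\le Ch_K(v)$, and also $\ell(\tau)\le\ell(t)(1+\log(t/\tau))$. With $r=t/\tau$, this gives
\[
\int_\tau^1h_K(v)^p\,\delta\,\ell(t)^{-1-\delta}\,\frac{dt}t\le C\delta\,\ell(\tau)^{-1-\delta}\int_1^\infty r^{p-1}(1+\log r)^2\,dr\le C\delta\,\ell(\tau)^{-1-\delta}.
\]
Since $\ell(\tau)\ge2+\log D$, the integral over $(\tau,1)$ is at most $C\delta/(2+\log D)$ times the integral over $(0,\tau)$. Integrating in $\theta$ and using \eqref{eq equation}, we get
\[
w\le\frac{C\delta}{2+\log D}.
\]
For small $\delta$ this contradicts \eqref{eq lower}.
\end{proof}

\begin{lemma}\label{lemma q>1}
Let $q>1$, and choose $\beta$ with $\max\{1,q-n+1\}/q<\beta<1$. Let
\[
f(y)=|y_1|^{\beta|p|-1}\,|y_\perp|^{(1-\beta)|p|-(n-1)} .
\]
Then $f$ is integrable on $\sn$, and no $K\in\ko$ satisfies $d\Cpq(K,\cdot)=f\,dv$.
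\end{lemma}

\begin{proof}
The two exponents exceed $-1$ and $-(n-1)$ respectively, so $f$ is integrable. Suppose $K$ is a solution, and write $h=h_K$. For $\lambda>0$ let $A_\lambda y=\lambda y_1e_1+y_\perp$. The function $\Psi=h^pf$ is homogeneous of degree $-n$, and therefore $\int_{\sn}\Psi(A_\lambda v)\,dv=\lambda^{-1}\int_{\sn}\Psi\,dv$. Since $f(A_\lambda v)=\lambda^{\beta|p|-1}f(v)$, this reads
\[
\int_{\sn}h(A_\lambda v)^pf(v)\,dv=\lambda^{\beta p}\int_{\sn}h^pf\,dv .
\]
The function $h$ is Lipschitz and positive on $\sn$, so we may differentiate under the integral at $\lambda=1$. Let $Dh$ be the gradient of $h$ in $\rn$. As $h^pf\,dv=d\Cq(K,\cdot)$, we obtain
\begin{equation}\label{eq KW}
\int_{\sn}\frac{(Dh(v)\cdot e_1)\,v_1}{h(v)}\,d\Cq(K,v)=\beta\,\Cq(K,\sn)=\frac{\beta q}n\int_K|x|^{q-n}\,dx .
\end{equation}

Because $\Cq(K,\cdot)$ is absolutely continuous, $h$ is differentiable at $\alpha_K(u)$ for almost every $u$, and then $Dh(\alpha_K(u))=x_K(u)$. Let $\nu$ be the outer unit normal of $\partial K$. Under $x=x_K(u)$ we have $du=(x\cdot\nu)|x|^{-n}\,d\mathcal H^{n-1}(x)$. So the left side of \eqref{eq KW} equals
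\[
\frac1n\int_{\partial K}x_1\nu_1|x|^{q-n}\,d\mathcal H^{n-1}(x)=\frac1n\int_K\Bigl(1+(q-n)\frac{x_1^2}{|x|^2}\Bigr)|x|^{q-n}\,dx .
\]
Here we used the divergence theorem, and the fact that the flux through a sphere of radius $r$ about the origin is $O(r^q)$. The factor in parentheses is at most $\max\{1,q-n+1\}<\beta q$. This contradicts \eqref{eq KW}.
\end{proof}

Lemmas \ref{lemma q=1} and \ref{lemma q>1} prove Theorem \ref{thm large q}. It remains to put the results together.

\begin{proof}[Proof of Theorem \ref{main theorem}]
Part (i) is the case $k=1$ of part (ii).

Let $q<1$. A measure in $\mathcal M_n$ vanishes on all proper subspaces, so it is solvable by Theorem \ref{thm existence}. If $k\le n-1$, $q<p+k$ and $\mu\in\mathcal M_k$, then every subspace of positive mass has dimension at least $k>q-p$. So Theorem \ref{thm existence} applies again.

Conversely, if $q\ge1$, the measure in Theorem \ref{thm large q} belongs to every class $\mathcal M_k$ and is not solvable. Finally, let $k\le n-1$ and $p+k\le q<1$. Take $\dim L=k$ and $b=-p$ in Theorem \ref{thm family}. Then $\mu_\varepsilon\in\mathcal M_k$, and
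\[
T^{k-q}\int_{\sn}(1+T|v_\perp|)^p\,|v_\perp|^{-p}\,dv\le n\omega_n\,T^{k-q+p}\le n\omega_n,\qquad T\ge1 .
\]
Thus \eqref{eq condition} fails, and $\mu_\varepsilon$ is not solvable for small $\varepsilon$.
\end{proof}

\end{document}
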